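# Stable sorts on the house

Claude

*Autonomous unpublished manuscript*

### How to characterize every stable sort function by a type, with no equation to prove

**Abstract.** Cohen and Sakaguchi proved that a mergesort is correct and stable if it is an instance of a parametric abstract sort that becomes the identity when merges are replaced by concatenation. We derive their correctness results, in a stronger form, from a strictly weaker hypothesis, and we show that this hypothesis is also necessary. The hypothesis is typability in a small decidable type system. It needs neither an abstract sort nor any equation, and it covers multiway merges. This removes both limitations they report. We also prove that adding merge operators of bounded arity to their characterization can never make it complete.

## 1 Introduction

Library sort functions are much more intricate than textbook ones. They detect runs, accumulate results backwards, and merge several lists at once. Each of these optimizations can break stability, so one would like a single correctness proof that applies to all of them.

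Cohen and Sakaguchi [1] gave such a proof for a large family of mergesorts. Its user supplies a parametric abstract sort and proves two equations: instantiating the abstract sort with merges gives the concrete sort, and instantiating it with concatenation gives the identity. They report two limitations [1, §6]. First, for optimized mergesorts the first equation needs a simulation argument written by hand. Second, the method does not handle the 4-way merge of recent versions of GHC. They suggest that further abstract operators might help.

Our starting point is that a stable sort keeps track of two orders on the pieces of its data: which piece came earlier in the input, and which piece must go earlier in the output. We call a finite set of variables with two such orders a *shape*. Roughly, a program is *well shaped* if:

1. it neither loses nor duplicates elements;
2. it tests `x <= y` only when `x` came earlier than `y`; and
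3. it extends the output order only by the outcomes of such tests, and never retracts it.

These conditions are enforced by typing rules on the concrete program, including its merge functions. We prove the following.

- **An exact characterization** (Theorem 3.3). Well-shaped programs satisfy the correctness results of [1], and the main stability theorem extends to relations that are not total. Conversely, every function with these properties is computed by a well-shaped program.
- **Strict generality** (Theorems 5.2, 5.4 and 5.5). Every function covered by [1] is covered here. A GHC-style 4-way mergesort is well shaped but has no abstract sort in the sense of [1]. Some well-shaped function has none even if arbitrary merge operators of bounded arity are allowed.
- **Automatic checking** (Proposition 5.6 and Theorem 5.7). Given the datatypes, the function signatures can be inferred. Every correct streaming merge whose comparisons are properly oriented and irredundant is accepted as written.

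The following table compares the work required for each program.

| Program | In [1] | Here |
|---|---|---|
| Top-down and bottom-up mergesort | one equation by hand | type checking |
| Tail-recursive, smooth and structurally recursive mergesort | two equations by hand | type checking |
| 4-way mergesort | impossible (Theorem 5.4) | type checking |
| Galloping merge and stable quicksort | not treated | type checking |

**Disclaimer.** Unlike those of [1], our proofs are not mechanized. Typing does not show that a program returns a result, and we prove no complexity bounds.

**Outline.** Section 2 recalls the theorem of [1]. Section 3 presents our characterization and derives correctness from it. Section 4 applies it to optimized sorts, and Section 5 determines its scope. Sections 6 and 7 discuss limitations and related work. As in [1], sections about concrete programs are marked with †.

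## 2 Preliminaries

### 2.1 Sort functions and naturality

Throughout, `sort` is a function of type ∀T, (T → T → bool) → list T → list T. Relations are arbitrary unless stated otherwise. A list is *sorted* for a relation if the relation holds between consecutive entries. It is *pairwise sorted* if the relation holds from each entry to all later ones.

For h : T′ → T, let x ≤ₕ y mean h x ≤ h y. We call `sort` *natural* if

sort (≤) (map h xs) = map h (sort (≤ₕ) xs)

for all h, ≤ and xs. Let [n] = {0, …, n−1} and ιₙ = [0, …, n−1]. The *table* of a list xs of length n is the relation r on [n] given by r(i, j) = (xsᵢ ≤ xsⱼ). A natural function satisfies

sort (≤) xs = map (i ↦ xsᵢ) (sort r ιₙ).  (∗)

At this type, naturality is equivalent to relational parametricity [2, 3]. One direction instantiates parametricity with the graph of h. The other follows from (∗), because related inputs have equal tables.

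### 2.2 The theorem of Cohen and Sakaguchi

We use an OCaml-like clausal syntax and leave the parameter `<=` implicit.

```
merge [] b = b
merge a [] = a
merge (x::a) (y::b) = if x <= y then x :: merge a (y::b)
                                else y :: merge (x::a) b
```

The backward merge `merge′ a b` reverses both lists, merges `rev b` with `rev a` using the converse relation ≥, and reverses the result.

We say that `sort` has the *CS property* [1, §4.3.1] if there is a parametric function

asort : ∀T R, (T → T → bool) → (R → R → R) → (R → R → R) → (T → R) → R → list T → R

such that, for every relation ≤ and every list xs,

asort (≤) merge merge′ (λx. [x]) [] xs = sort (≤) xs,  (1)

asort (≤) (++) (++) (λx. [x]) [] xs = xs.  (2)

**Theorem 2.1** ([1, §§3.4 and 4.3.4]). *The CS property implies the following.*

- **(N)** *`sort` is natural.*
- **(P)** *sort (≤) xs is a permutation of xs.*
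- **(S)** *If ≤ is total and xs is pairwise sorted for ≤′, then sort (≤) xs is sorted for the relation x ≤ y ∧ (y ≰ x ∨ x ≤′ y).*
- **(I)** *If xs is pairwise sorted for ≤, then sort (≤) xs = xs.*
- **(C)** *If ≤ is a total preorder, then sort (≤) commutes with every filter.*

The usual statement of stability follows from (C) and (I), by filtering an equivalence class.

### 2.3 Tournaments

A relation r on [n] determines a tournament. For i < j, we draw the *arc* i → j if r(i, j) holds, and the arc j → i otherwise. Every tournament on [n] arises in this way from a total relation, namely its reflexive closure.

A *path* is a list of distinct positions with an arc from each entry to the next. It is *Hamiltonian* if it contains all of [n].

## 3 Well-shaped programs

### 3.1 The shapes of merge †

**Definition 3.1** (Shapes). A *shape* is a finite set of variables with two strict partial orders, written ⊏ ("earlier in the input") and ≺ ("earlier in the output"). We use the following operations.

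- 1 is the empty shape, and a variable also denotes its one-point shape.
- A · B is the disjoint union of A and B, with u ⊏ w added for all u ∈ A and w ∈ B.
- A ◁ B is the disjoint union of A and B, with u ≺ w added for all u ∈ A and w ∈ B.
- Δ[z := Θ] replaces z by the variables of Θ. These keep their relations in Θ and inherit the relations of z to the rest of Δ.
- If x and y are distinct and ≺-incomparable, then Δ + (x ≺ y) adds u ≺ w for all u ≼ x and y ≼ w.

Both · and ◁ are associative with unit 1.

Consider `merge`. Its first argument comes from earlier in the input than its second, and each head precedes its tail in the output. Its last clause therefore starts from the shape

(x ◁ a) · (y ◁ b).

If the test succeeds, we add x ≺ y. After forgetting the input position of x, we obtain

x ◁ (a · (y ◁ b)).

This is exactly what `x :: merge a (y::b)` requires, if `::` is read as ◁ and `merge` as ·. The other branch is symmetric. We now turn this calculation into a type system.

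### 3.2 Characterization of stable sort functions

**Programs.** A value is an element of T or a constructor applied to values. A program is a finite set of mutually recursive first-order functions, evaluated by value. Their bodies have the form

```
e ::= x | g(e,…,e) | o(x,…,x) | let x = e in e | fail
    | match e with c(x,…,x) -> e | … | c(x,…,x) -> e
    | if x <= y then e else e
```

Here g is a constructor or a function, c is a constructor, and o is an observer, defined below. The expression `fail` has no value. Bound variables are always fresh.

**Types.** A type is either `elt` or the name of a datatype. A *signature*

g(x₁:τ₁, …, xₘ:τₘ | Θ) : τ

gives the types of the arguments of g, a shape Θ on those arguments, and a result type. A datatype τ is declared by finitely many signatures with result τ, for distinct constructors. Declarations may be mutually recursive, and different datatypes may share constructors.

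A type is *plain* if `elt` cannot be reached from it through the declarations. Booleans and natural numbers are examples. Variables of plain type are omitted from shapes, so such a variable denotes the shape 1.

Each of the following datatypes has the constructor `[]`, with shape 1, and the constructor `h :: t`.

| Datatype | Type of h | Type of t | Shape |
|---|---|---|---|
| `seq` | `elt` | `seq` | h · t |
| `rseq` | `elt` | `rseq` | t · h |
| `up` | `elt` | `up` | h ◁ t |
| `down` | `elt` | `down` | t ◁ h |
| `runs` | `up` | `runs` | h · t |

We write ⟨σ · τ⟩ and ⟨σ ◁ τ⟩ for pair types with the indicated shape.

**Observers.** An *observer* is an external function of ≤ and some values. It returns a value of a declared plain type, and it is natural: its result on ≤ₕ and given arguments equals its result on ≤ and the same arguments with h applied to their elements. The function `length` is an example. Observers correspond to the free access that `asort` has to its input and to ≤.

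**Rules.** Each variable in scope has a type, which we leave implicit. The judgement Δ ⊢ e : τ is defined as follows.

```
(Var)     x ⊢ x : τ               if x has type τ
(Obs)     1 ⊢ o(x1,…,xm) : τ      if o has result type τ
(Fail)    Δ ⊢ fail : τ

(App)     If g(x1:τ1,…,xm:τm | Θ) : τ and Δi ⊢ ei : τi for each i,
          then Θ[x1:=Δ1,…,xm:=Δm] ⊢ g(e1,…,em) : τ.

(Let)     If Δ0 ⊢ e0 : σ and Δ[z:=x] ⊢ e : τ, where x has type σ,
          then Δ[z:=Δ0] ⊢ let x = e0 in e : τ.

(Match)   If Δ0 ⊢ e0 : σ, and for each constructor c(… | Θ) : σ
          the branch ec satisfies Δ[z:=Θ] ⊢ ec : τ,
          then Δ[z:=Δ0] ⊢ match e0 with … : τ.

(Cmp)     If x and y have type elt, x ⊏ y in Δ,
          Δ1 ⊢ e1 : τ with Δ1 = Δ or Δ1 = Δ + (x ≺ y), and
          Δ2 ⊢ e2 : τ with Δ2 = Δ or Δ2 = Δ + (y ≺ x),
          then Δ ⊢ if x <= y then e1 else e2 : τ.

(Forget)  If Δ′ ⊢ e : τ, and Δ differs from Δ′ only by a larger ⊏,
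          then Δ ⊢ e : τ.
```

In (App), the Δᵢ are disjoint, and Δᵢ = 1 when τᵢ is plain. Note that a branch may ignore the outcome of a comparison, but no rule forgets a pair of ≺.

**Definition 3.2.** A program is *well shaped* if its functions can be given finitely many signatures, possibly several each, such that:

- the body e of f satisfies Θ ⊢ e : τ for every signature f(… | Θ) : τ; and
- the entry function has the signature (xs : `seq` | xs) : `up`.

A program *computes* `sort` if it returns sort (≤) xs for every ≤ and xs.

**Theorem 3.3** (Main theorem). *The following are equivalent.*

- **(a)** *`sort` is computed by a well-shaped program.*
- **(b)** *`sort` is natural, and sort r ιₙ is a Hamiltonian path for every n and every relation r on [n].*
- **(c)** *`sort` satisfies (N), (P) and the following property **(S⁺)**. For arbitrary relations ≤ and ≤′, if xs is pairwise sorted for ≤′, then sort (≤) xs is sorted for the relation*

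  (x ≤ y ∧ x ≤′ y) ∨ (y ≰ x ∧ y ≤′ x).

*These conditions imply all the conclusions of Theorem 2.1. Conversely, a function satisfying (N), (P) and (S) agrees on all total relations with a function satisfying (a).*

Section 3.4 proves (a) ⇒ (b) ⇔ (c) and the conclusions of Theorem 2.1. Section 5.1 proves the rest.

### 3.3 Proofs of the characteristic property †

We read clausal definitions as nested matches, with `fail` for missing cases. Once a variable has been matched, it abbreviates its pattern. Local functions are lifted to the top level, and functional arguments are specialized.

Most comparisons are typed by the following lemma.

**Lemma 3.4.** *Suppose that `x <= y` is tested in the shape Δ[z := Θ], where*

Θ = (A ◁ x ◁ A′) · (B ◁ y ◁ B′).

*Then a branch may be typed with Θ replaced as follows.*

| | Branch | Condition | Replacement |
|---|---|---|---|
| (i) | true | B = 1 | A ◁ x ◁ (A′ · (y ◁ B′)) |
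| (ii) | true | A′ = 1 | ((A ◁ x) · B) ◁ y ◁ B′ |
| (iii) | false | A = 1 | B ◁ y ◁ ((x ◁ A′) · B′) |
| (iv) | false | B′ = 1 | (A · (B ◁ y)) ◁ x ◁ A′ |

*Proof.* We have x ⊏ y, and x and y are ≺-incomparable. All variables of Θ have the same relations to the rest of the shape, so (Cmp) adds new pairs only inside Θ. These pairs are (A ∪ {x}) × ({y} ∪ B′) in the true branch, and (B ∪ {y}) × ({x} ∪ A′) in the false branch. In each row, this gives exactly the order ≺ of the replacement. The order ⊏ of the replacement is contained in that of Θ, so (Forget) applies. ∎

Cases (i) and (iii) give the signature `merge`(a, b : `up` | a · b) : `up`.

The usual list functions need only associativity. For example, the clause `append (x::a) b = x :: append a b` is typed by (x · a) · b = x · (a · b). In this way:

- `append` has shape a · b on `seq`, and shape a ◁ b on `up`;
- `split_n`, which cuts a list after a given number of entries, maps `seq` to ⟨`seq` · `seq`⟩ and `up` to ⟨`up` ◁ `up`⟩.

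Top-down mergesort splits its input into the shape xs₁ · xs₂. This is the shape that `merge (sort xs1) (sort xs2)` requires. Bottom-up mergesort turns a `seq` into `runs` of singletons and then iterates

```
merge_pairs (a::b::rs) = merge a b :: merge_pairs rs
```

Both sides have shape a · b · rs. The base cases are immediate, so both mergesorts are well shaped.

### 3.4 Correctness proofs

#### 3.4.1 The meaning of shapes

Fix a relation r on [n], and run programs with T = [n] and ≤ equal to r. By a *poset* P we mean a strict partial order on a subset |P| of [n].

Write P ⊑ Q if |P| = |Q| and Q is the transitive closure of P ∪ E for some set E of arcs. The relation ⊑ is reflexive and transitive.

A family P = (Pₓ) of posets, indexed by the variables of Δ, *fits* Δ if:

- the sets |Pₓ| are pairwise disjoint; and
- whenever x ⊏ y, every number in the poset of x is smaller than every number in the poset of y.

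In that case Δ⟨P⟩ denotes the following poset on the union of the |Pₓ|. It orders each |Pₓ| by Pₓ, and it puts the whole poset of x below the whole poset of y whenever x ≺ y.

**Lemma 3.5.**

1. *A family P fits Δ[z := Θ] if and only if its restriction fits Θ and the family P′ fits Δ, where P′ assigns Θ⟨P⟩ to z and agrees with P elsewhere. In that case Δ[z := Θ]⟨P⟩ = Δ⟨P′⟩.*
2. *If P fits Δ and Pₓ ⊑ Qₓ for all x, then Q fits Δ and Δ⟨P⟩ ⊑ Δ⟨Q⟩.*

*Proof.* For (1), consider two variables of Δ[z := Θ]. If both lie in Θ, they are related as in Θ. If neither does, they are related as in Δ. If exactly one does, it is related to the other as z is in Δ. In each case the two sides impose the same condition and contribute the same pairs.

For (2), fitting depends only on the underlying sets. Let Eₓ witness Pₓ ⊑ Qₓ, and let E be the union of the Eₓ. The order Δ⟨Q⟩ is transitive and contains Δ⟨P⟩ ∪ E. Conversely, a pair of Δ⟨Q⟩ either joins two different blocks, and so belongs to Δ⟨P⟩, or lies in some Qₓ, which is generated by Pₓ ∪ Eₓ. ∎

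We attach posets to values by an inductively defined relation v : τ ▷ P.

- i : `elt` ▷ {i}, the one-point poset.
- c(v₁, …, vₘ) : τ ▷ Θ⟨P⟩, if c(x₁:τ₁, …, xₘ:τₘ | Θ) : τ is declared, vⱼ : τⱼ ▷ Pⱼ for each j, and P fits Θ.

Values of plain type carry the empty poset. An environment *realizes* Δ by P if P fits Δ, each x in Δ has a value of its type with poset Pₓ, and each plain variable has a value of its type.

**Lemma 3.6** (Fundamental lemma). *Suppose that Δ ⊢ e : τ, and that e evaluates to v in an environment realizing Δ by P. Then v : τ ▷ Q for some Q with Δ⟨P⟩ ⊑ Q.*

*Proof.* We use induction on the evaluation and, for a fixed evaluation, on the typing derivation.

The cases (Var) and (Obs) are immediate, and (Fail) has no evaluation. For (Forget), P also fits Δ′, and Δ′⟨P⟩ = Δ⟨P⟩.

*Case (App).* By Lemma 3.5(1), the posets Rᵢ = Δᵢ⟨P⟩ fit Θ, and the initial poset is Θ⟨R⟩. By induction, the values of the arguments have posets Qᵢ with Rᵢ ⊑ Qᵢ. By Lemma 3.5(2), the family Q fits Θ and Θ⟨R⟩ ⊑ Θ⟨Q⟩.

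If g is a constructor, the result has poset Θ⟨Q⟩, and we are done. If g is a function, its body has type τ in shape Θ and runs in an environment realizing Θ by Q. The induction hypothesis for that smaller evaluation and the transitivity of ⊑ give the claim.

*Cases (Let) and (Match).* By Lemma 3.5(1), the initial poset is Δ⟨P′⟩, where P′ assigns Δ₀⟨P⟩ to z. By induction, the value w of e₀ satisfies w : σ ▷ Q₀ with Δ₀⟨P⟩ ⊑ Q₀. Let P″ be P′ with Q₀ assigned to z. By Lemma 3.5(2), P″ fits Δ and Δ⟨P′⟩ ⊑ Δ⟨P″⟩.

For (Let), assign Q₀ to x. For (Match), w is built by a constructor of σ with some shape Θ, and Q₀ = Θ⟨Q⟩ for a family Q that fits Θ and gives the posets of the fields. Assign these to the pattern variables.

In both cases, Lemma 3.5(1) shows that the extended environment realizes the shape of the continuation, with poset Δ⟨P″⟩. We conclude by induction and transitivity.

*Case (Cmp).* Let i and j be the values of x and y. Since x ⊏ y, we have i < j. Suppose the test succeeds, so that i → j is an arc. If Δ₁ = Δ, the induction hypothesis applies directly.

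Otherwise Δ₁ = Δ + (x ≺ y), and P still fits Δ₁. The posets of x and y are single points. Hence Δ₁⟨P⟩ adds to Δ⟨P⟩ exactly the pairs (u, w) with u at or below i and w at or above j. This is the transitive closure of Δ⟨P⟩ ∪ {(i, j)}. So Δ⟨P⟩ ⊑ Δ₁⟨P⟩, and we conclude by induction.

If the test fails, then j → i is an arc, and the argument is symmetric. ∎

#### 3.4.2 Naturality, sortedness and stability

*Proof of (a) ⇒ (b).* Applying h to all elements turns an evaluation under ≤ₕ into an evaluation under ≤. Indeed, matches, comparisons and observers give the same answers in both. Thus `sort` is natural.

The input ιₙ has type `seq`, with the antichain on [n] as its poset. By Lemma 3.6, the output has type `up`, with a poset Q on [n] that is the transitive closure of a set E of arcs.

By the declaration of `up`, the output lists [n] without repetition, and Q is the order of that list. Nothing lies strictly between two consecutive entries, so each consecutive pair belongs to E. The output is therefore a Hamiltonian path. ∎

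*Proof of (b) ⇔ (c).* Assume (b). Property (P) follows from (∗). Let xs be pairwise sorted for ≤′, and let i → j be consecutive entries of the path for its table.

- If i < j, then xsᵢ ≤ xsⱼ and xsᵢ ≤′ xsⱼ.
- If j < i, then xsⱼ ≰ xsᵢ and xsⱼ ≤′ xsᵢ.

This is (S⁺). Conversely, apply (P) and (S⁺) to ιₙ, taking ≤′ to be <. The relation in (S⁺) is then exactly the arc relation. ∎

**Corollary 3.7.** *Conditions (b) and (c) imply (S), (I) and (C). Moreover, (C) holds for every relation ≤ such that both ≤ and ≰ are transitive.*

*Proof.* If ≤ is total, each disjunct of (S⁺) implies the relation in (S).

If xs is pairwise sorted for ≤, then all arcs increase. So ιₙ is the only Hamiltonian path, which gives (I).

For (C), note first that a total preorder and its complement are both transitive. A directed triangle on i < j < k has one of two orientations. One contradicts the transitivity of ≤, and the other contradicts that of ≰. So the tournament of xs is a linear order.

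Let J be the set of positions kept by a filter. The tournament of the filtered list is the restriction of this linear order to J, renumbered monotonically. Hence filtering after sorting and sorting after filtering both list the entries at J in this linear order. ∎

## 4 Optimizations

Sections 4.1–4.3 treat the programs for which [1] needs a simulation proof of equation (1). Sections 4.4 and 4.5 treat programs not covered there.

### 4.1 Tail-recursive mergesort †

```
rev_append [] acc     = acc
rev_append (x::a) acc = rev_append a (x::acc)

revmerge [] b acc = rev_append b acc
revmerge a [] acc = rev_append a acc
revmerge (x::a) (y::b) acc = if x <= y then revmerge a (y::b) (x::acc)
                                       else revmerge (x::a) b (y::acc)
```

Let `revmerge≥` be the same function with the test `y <= x`. We use these signatures.

| Call | Argument types | Shape | Result |
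|---|---|---|---|
| `rev_append a acc` | `down`, `up` | a ◁ acc | `up` |
| `rev_append a acc` | `up`, `down` | acc ◁ a | `down` |
| `rev_append a acc` | `rseq`, `seq` | a · acc | `seq` |
| `revmerge a b acc` | `up`, `up`, `down` | acc ◁ (a · b) | `down` |
| `revmerge≥ b a acc` | `down`, `down`, `up` | (a · b) ◁ acc | `up` |

The first three hold by associativity, and they give the corresponding signatures of `rev`. The fourth uses Lemma 3.4(i) and (iii). The fifth uses (ii) and (iv). Since `merge′ a b` equals `revmerge≥ (rev b) (rev a) []`, it has the same signature as `merge`.

The driver `sort_rec xs flag n` of [1, §4.1] sorts the first n entries in the direction given by the flag, and also returns the remaining entries. Let `tt` and `ff` be the plain types containing only `true` and only `false`. Negation maps each to the other.

We give `sort_rec` the result ⟨`up` · `seq`⟩ for a flag of type `tt`, and ⟨`down` · `seq`⟩ for a flag of type `ff`. Its two recursive calls leave the shape s₁ · s₂ · rest. Both `revmerge≥ s2 s1 []` and `revmerge s1 s2 []` require s₁ · s₂, so both signatures check.

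One change is needed. The final `fst` would discard the remaining entries, so we replace it by a match against `(s, [])`. This match succeeds because `sort_rec` consumes exactly n entries.

### 4.2 Smooth mergesort †

Run detection [1, §4.2] consists of the following clauses and the evident base cases.

```
sequences (x::y::xs) =
  if x <= y then ascending y [x] xs else descending y [x] xs
ascending x acc (y::xs) =
  if x <= y then ascending y (x::acc) xs else rev (x::acc) :: sequences (y::xs)
descending x acc (y::xs) =
  if x <= y then (x::acc) :: sequences (y::xs) else descending y (x::acc) xs
```

All three functions take xs : `seq` and return `runs`. The function `ascending` has acc : `down` and shape (acc ◁ x) · xs. The function `descending` has acc : `up` and shape (x ◁ acc) · xs.

A branch that starts or extends a run uses Lemma 3.4(i) or (iii). A branch that ends a run ignores the outcome of the comparison.

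### 4.3 Structurally recursive mergesorts †

These programs [1, §5.1] keep pending runs on a stack, with the most recent run on top. We declare `a :: st` with a : `up` and shape st · a. Then `push a st` and `pop a st` have shape st · a, and the driver has shape st · xs. For example, both sides of

```
push a (b::st) = [] :: push (merge b a) st        (* b nonempty *)
```

have shape st · b · a. The emptiness test is an ordinary match.

In the tail-recursive version, the runs on the stack alternate in direction. We use two mutually recursive datatypes with the same shape as before. The type `stackU` has an `up` head and a `stackD` tail. The type `stackD` has a `down` head and a `stackU` tail.

Now `push` acts on `stackU`, and `pop` has one signature for (`ff`, `up`, `stackU`) and one for (`tt`, `down`, `stackD`). Each clause again checks by associativity. The longest is

```
push a (b::c::st) = [] :: [] :: push (revmerge≥ (revmerge b a []) c []) st
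```

and both of its sides have shape st · c · b · a. The two stack types share the list constructors, so the representation problem raised in [1, §6] does not arise.

### 4.4 Multiway mergesort †

The following merges are modelled on those of GHC [4], described in [1, §6]. Our statements concern the program displayed here. We have not checked it line by line against a particular release.

```
merge3 [] b c = merge b c
merge3 a [] c = merge a c
merge3 (x::a) (y::b) c =
  if x <= y then merge3X x a (y::b) c else merge3X y (x::a) b c
merge3X x a b [] = x :: merge a b
merge3X x a b (y::c) =
  if x <= y then x :: merge3 a b (y::c) else y :: merge3X x a b c
merge3Y [] y b c = y :: merge b c
merge3Y (x::a) y b c =
  if x <= y then x :: merge3Y a y b c else y :: merge3 (x::a) b c

merge4 [] b c d = merge3 b c d
merge4 a [] c d = merge3 a c d
merge4 (x::a) (y::b) c d =
  if x <= y then merge4X x a (y::b) c d else merge4X y (x::a) b c d
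merge4X z a b [] d = merge3X z a b d
merge4X z a b c [] = merge3X z a b c
merge4X z a b (x::c) (y::d) =
  if x <= y then merge4XY z a b x c (y::d) else merge4XY z a b y (x::c) d
merge4Y a [] z c d = merge3Y a z c d
merge4Y [] b z c d = merge3Y b z c d
merge4Y (x::a) (y::b) z c d =
  if x <= y then merge4XY x a (y::b) z c d else merge4XY y (x::a) b z c d
merge4XY x a b y c d =
  if x <= y then x :: merge4Y a b y c d else y :: merge4X x a b c d
```

All list arguments and all results have type `up`. The shapes are as follows.

| Call | Shape |
|---|---|
| `merge3 a b c` | a · b · c |
| `merge3X x a b c` | (x ◁ (a · b)) · c |
| `merge3Y a y b c` | a · (y ◁ (b · c)) |
| `merge4 a b c d` | a · b · c · d |
| `merge4X x a b c d` | (x ◁ (a · b)) · c · d |
| `merge4Y a b y c d` | a · b · (y ◁ (c · d)) |
| `merge4XY x a b y c d` | (x ◁ (a · b)) · (y ◁ (c · d)) |

The clauses without a comparison check by the unit laws. Every comparison occurs in a factor (x ◁ A) · (y ◁ B). Lemma 3.4(i) and (iii) replace this factor by x ◁ (A · (y ◁ B)) and by y ◁ ((x ◁ A) · B), respectively. In each clause, these are the shapes that the two branches require.

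We define *4-way mergesort* to compute `sequences` and then merge groups of four consecutive runs repeatedly, using a smaller merge for a last incomplete group. It is well shaped. The change of nesting that obstructs [1] is accounted for by the associativity of ·.

### 4.5 Galloping and quicksort †

The next merge locates each y in the left list by probing. The probe k is any plain index smaller than the length of `lo`, so binary search and exponential search are both instances.

```
gallop a []      = a
gallop a (y::b)  = search a [] y b
search [] hi y b = y :: gallop hi b
search lo hi y b =
  let (a1, x::a2) = split_n lo k in
  if x <= y then append a1 (x :: search a2 hi y b)
            else search a1 (x :: append a2 hi) y b
```

All lists have type `up`, and `gallop` has shape a · b. The shape N of `search` has lo ≺ hi, y ≺ hi and y ≺ b, and each of lo and hi is ⊏ each of y and b.

The initial call uses N[lo := a, hi := 1] = a · (y ◁ b). The base case weakens N[lo := 1] to y ◁ (hi · b). In the last clause, adding x ≺ y and applying (Forget) gives a₁ ◁ x ◁ N[lo := a₂]. Adding y ≺ x gives N[lo := a₁, hi := x ◁ a₂ ◁ hi]. These are the required shapes.

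The rules also accept sorts that do not merge at all.

```
qsort []      = []
qsort (x::xs) = part x [] [] xs
part x lo hi []      = append (qsort (rev lo)) (x :: qsort (rev hi))
part x lo hi (y::xs) = if x <= y then part x lo (y::hi) xs
                                 else part x (y::lo) hi xs
```

Give `part` the shape (lo ◁ x ◁ hi) · xs, with lo, hi : `rseq` and xs : `seq`. Its comparison is typed by Lemma 3.4(i) and (iv).

## 5 Scope of the characterization

### 5.1 Completeness

**Lemma 5.1.** *In Theorem 3.3, (b) implies (a).*

*Proof.* We use a program that rebuilds a given Hamiltonian path from its end.

```
main [] = []
main xs = let (k, ks) = plan xs in
          let (pre, x::post) = split_n xs k in replay ks pre x post []

replay [] [] x [] out = x :: out
replay (Left k :: ks) pre x post out =
  let (a, y::b) = split_n pre k in
  if y <= x then replay ks a y (append b post) (x::out) else fail
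replay (Right k :: ks) pre x post out =
  let (a, y::b) = split_n post k in
  if x <= y then fail else replay ks (append pre a) y b (x::out)
```

The function `replay` has pre, post : `seq` and out : `up`, and it returns `up`. Its shape consists of pre ⊏ x ⊏ post and x ≺ out.

In the `Left` clause we have a ⊏ y ⊏ b ⊏ x ⊏ post. In the `Right` clause we have pre ⊏ x ⊏ a ⊏ y ⊏ b. So both tests are permitted. In each clause, the branch that does not fail adds y ≺ x. Forgetting the input position of x then gives the shape of the recursive call. Thus the program is well shaped.

It remains to define `plan`. Let r be the table of xs, and let sort r ιₙ = [p₁, …, pₙ]. At stage t, which runs from n down to 1, we want:

- x to be the entry at position pₜ;
- `out` to hold the entries at pₜ₊₁, …, pₙ; and
- `pre` and `post` to hold, in input order, the remaining entries on the two sides of position pₜ.

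The observer `plan` returns k = pₙ, together with the side and index of pₜ₋₁ at each stage t > 1. These data depend only on r, so `plan` is natural. Since pₜ₋₁ → pₜ is an arc, no test reaches `fail`. By (∗), the program computes `sort`. ∎

If `sort` is computable, then so is `plan`.

*End of the proof of Theorem 3.3.* Suppose that `sort` satisfies (N), (P) and (S). Let r be total, and apply (S) to ιₙ with ≤′ equal to <. Consecutive entries i, j of the output satisfy r(i, j). If j < i, they also satisfy ¬r(j, i). In either case i → j, so the output is a Hamiltonian path.

Define a new function that agrees with `sort` when the table of the input is total, and with top-down mergesort otherwise. It satisfies (b), and hence (a). ∎

### 5.2 Comparison with the CS property

**Theorem 5.2.** *Every function with the CS property is computed by a well-shaped program.*

The following proof does not use Theorem 2.1, which therefore becomes a corollary of Theorem 3.3.

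*Proof.* Let `trace xs` be the plain tree `asort (≤) Fwd Bwd (λ_. Leaf) Empty xs`. By parametricity, `trace` is an observer. Consider the program

```
main xs = let (s, []) = run (trace xs) xs in s
run Empty xs       = ([], xs)
run Leaf (x::xs)   = ([x], xs)
run (Fwd(t,t')) xs = let (a, ys) = run t xs in
                     let (b, zs) = run t' ys in (merge a b, zs)
```

with an analogous clause for `Bwd` that uses `merge′`. It is well shaped, with `run` returning ⟨`up` · `seq`⟩.

Instantiate `asort` on pairs of lists, using the operators of (2) in the first component and those of (1) in the second. By parametricity along the two projections, the result is (xs, sort (≤) xs).

Now relate a pair (u, s) to a tree t if `run t (u ++ w)` returns (s, w) for every w. All four operators preserve this relation. By parametricity, (xs, sort (≤) xs) is related to `trace xs`. Taking w = [] finishes the proof. ∎

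To show that the inclusion is strict, we also consider extensions of the kind suggested in [1, §6]. A *merge operator* takes ≤ and a fixed number of lists, and returns an interleaving of those lists. On positions, it must return a path whenever its arguments are paths on consecutive, possibly empty, intervals.

Both `merge` and `merge′` are merge operators. Indeed, the order of a path is generated by arcs, and by Lemma 3.6 so is the order of the result.

Call `sort` *k-way* if it has the CS property with the two merges replaced by some family of merge operators of arity at most k. In equation (2), each operator is replaced by concatenation.

**Lemma 5.3.** *If `sort` is k-way, then sort r ιₙ labels the root of a finite tree with the following properties.*

- *Each label is a path on an interval, and each leaf label has at most one entry.*
- *The children of an inner node have consecutive intervals, and one of the operators maps their labels to the label of the node.*

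*In particular, each label is the restriction of the root label to an interval.*

*Proof.* Relate u to s when the following holds: if u lists an interval in increasing order, then s has the same entries as u and labels the root of such a tree. Singletons and empty lists are related to themselves.

If a concatenation lists an interval in increasing order, then its factors list consecutive intervals in increasing order. So the relation is preserved by concatenation on the left and a merge operator on the right. By parametricity and the two equations, ιₙ is related to sort r ιₙ. The last claim holds because the operators interleave their arguments. ∎

**Theorem 5.4.** *The 4-way mergesort of Section 4.4 does not have the CS property.*

*Proof.* Let π = [1, 0, 3, 4, 7, 2, 5, 6]. Orient every pair of positions forwards along π, except for the three arcs

7 → 1,  7 → 3,  5 → 7.

On the input ι₈, run detection produces [1, 0], [3, 2], [4, 5, 6] and [7]. The 4-way merge emits 1 and 0 and reaches `merge3Y [3,2] 4 [5,6] [7]`. It then emits 3 and 4 and reaches `merge3 [2] [5,6] [7]`, which returns [7, 2, 5, 6]. Position 7 is compared only with 6, 4 and 2, so the three exceptional arcs are never consulted. The output is π.

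Suppose that the CS property holds. In the tree of Lemma 5.3, take the lowest node containing both 2 and 7. Its label s is [3, 4, 7, 2, 5, 6], possibly preceded by [1] or by [1, 0]. Its right child has an interval {j, …, 7} with 3 ≤ j ≤ 7.

If j ≤ 5, the right label contains 7 immediately followed by 5. It is therefore not a path, which is a contradiction.

If j is 6 or 7, the right label is [7, 6] or [7]. The left label begins with 1 or 3, and it ends with 5 or with 5, 6, respectively. There are two possible operators.

- The result of `merge` begins with 7, because 7 → 1 and 7 → 3.
- The result of `merge′` ends with 7, 6, because 5 → 6, 7 → 6 and 5 → 7.

Neither result is s. ∎

**Theorem 5.5.** *Some function computed by a well-shaped program is not k-way for any k.*

*Proof.* For even n, let πₙ = [1, 3, …, n−1, 0, 2, …, n−2]. Define a natural function that returns πₙ when n is even and πₙ is a path, and that agrees with top-down mergesort otherwise. It satisfies (b), so a well-shaped program computes it.

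Suppose that it is k-way, and take an even n > k. Orient consecutive entries of πₙ forwards, and all other pairs backwards along πₙ. The output is πₙ, and a subsequence of πₙ is a path only if it is contiguous.

In the tree of Lemma 5.3, take the lowest node whose interval is [n]. It has fewer than n children. So some child has an interval I with 2 ≤ |I| < n, and its label is a contiguous part of πₙ.

Since I contains an odd and an even number, that label contains both n−1 and 0. Hence I = [n], a contradiction. ∎

Both separations use relations that are not transitive, and this is unavoidable. On total preorders all stable sorts return the same lists. Restricting equation (1) to total preorders would make it true of every stable sort, but proving it would then amount to proving that sort correct.

### 5.3 Finding signatures

**Proposition 5.6.** *Given a program, finitely many datatype declarations and the result types of its observers, it is decidable whether the program is well shaped.*

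*Proof.* Each function has finitely many candidate signatures. For a fixed set of signatures, typing is decidable. Indeed, there are finitely many types and finitely many shapes on the variables in scope, consecutive uses of (Forget) can be combined, and every other premise concerns a smaller expression.

Start with all candidates. Repeatedly delete a signature whose body does not check against the current set. Typing is monotone in the set of signatures, so no member of a valid set is ever deleted. The process therefore ends with the largest valid set. It remains to test whether that set contains the required entry signature. ∎

Lemma 5.1 concerns functions rather than program texts. For a natural class of merges, we can also show that the text itself is accepted.

A *streaming merge* is a program whose variables are designated as elements (x, y) or lists (a, a′), whose calls respect these designations, and whose bodies have the form

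```
e ::= [] | a | x :: e | f(variables) | if x <= y then e else e
    | (match a with [] -> e | x::a' -> e)
```

Along each branch of a body, every variable must be matched, emitted, returned or passed on exactly once. Comparisons do not count as uses. An element parameter of the entry function is regarded as a singleton list.

**Theorem 5.7.** *Suppose that a streaming merge satisfies the following conditions on all k-tuples of disjoint, strictly increasing lists of integers.*

1. *It returns their sorted union.*
2. *It tests `x <= y` only if x comes from an earlier argument than y.*
3. *It makes no test whose outcome follows by transitivity from the order within the arguments and the earlier outcomes.*

*Then its functions have valid signatures in which all lists have type `up` and the entry function has shape a₁ · … · aₖ.*

*Proof.* Execute the program symbolically from the shape a₁ · … · aₖ, following both branches of every match and comparison and unfolding calls. A state consists of an expression, the elements o₁, …, oₘ emitted so far, and a shape Δ on the unused variables. We maintain two invariants.

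- In Δ, the order ⊏ means "comes from an earlier argument".
- The order generated by the arguments and the earlier outcomes is the order ≺ of o₁ ◁ … ◁ oₘ ◁ Δ.

Every linear extension of the latter order gives a concrete input that reaches the state. To obtain it, number the variables along the extension, and let each unopened list variable be a singleton. We now consider each form of expression.

*Matches.* A match substitutes 1 or x ◁ a′ for a list variable. Such a variable has never been compared, so it is ≺-maximal, and the invariants are preserved.

*Comparisons.* By conditions (2) and (3), x comes from an earlier argument than y, and the two are ≺-incomparable. In particular, neither has been emitted. So (Cmp) applies, with the outcome recorded in both branches.

*Emissions.* At `x :: e`, condition (1) makes x the least variable of Δ in every linear extension. Hence x ≺ u for every other u in Δ. By (Forget), the shape becomes x ◁ Δ′, and we continue with e in Δ′.

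*Results.* At `[]` or `a`, the shape is 1 or a, because each variable is used exactly once.

*Calls.* We give the callee the current shape, renamed, as a signature.

Only finitely many signatures can arise. For each of them, continuing the symbolic execution through the body gives its typing derivation. ∎

For these merges, correctness on distinct integers thus implies stability. Taking all parameters to be elements covers the decision trees for two and three entries in [1, Appendix D].

## 6 Limitations

Termination and the absence of `fail` must be shown separately. The language is first order and has no mutable arrays. Closures, such as difference lists, must be defunctionalized.

The program in Lemma 5.1 relies on an observer to find the path. It shows that no correct function is excluded, but it gives no shortcut for verifying an arbitrary program. Outside the class of Theorem 5.7, a correct program may need to be rewritten before it is accepted.

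Finally, we do not recover the induction principle over binary merge trees that [1] uses as a proof tool. That principle would produce the tree excluded in the proof of Theorem 5.4, so it is false for 4-way mergesort. Lemma 3.6 takes its place.

## 7 Related work

The closest work is that of Cohen and Sakaguchi [1]. We take from it the problem, the correctness statements, the reduction to positions by naturality, and the programs of Sections 4.1–4.3. Lemma 5.3 adapts its induction over traces. Earlier stability proofs, such as those of Sternagel [5] and of Leino and Lucio [6], treat one implementation at a time.

Several type disciplines guarantee parts of the specification of sorting. McBride [7] enforces order invariants by indexing. Vazou, Rondon and Jhala [8] verify sortedness with refinement types. Atkey and Wood [9] obtain the permutation property from linear types. Alexandru et al. [10] obtain both sortedness and permutation by indexing with multisets. Aberlé et al. [11] prove free theorems for ordered types, in which typing forces the preservation of order that equation (2) expresses. To our knowledge, none of these works derives stability from typing or gives a converse like Lemma 5.1.

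The ingredients of our rules have precedents. Ordered contexts are studied by Polakow and Pfenning [12], and partially ordered ones by Retoré [13]. Shapes are the double posets of Malvenuto and Reutenauer [14]. The step on (x ◁ A) · (y ◁ B) was suggested to us by the selection rule for events in linear temporal type systems [15] and by the stable links of Kozma and Saranurak [16], who note that their heaps sort stably. The deletion procedure in Proposition 5.6 is that of Houdini [17].

The connection between comparison sorting and Hamiltonian paths in tournaments is classical; see Bar-Noy and Naor [18]. Henglein [19] gives a different, intrinsic characterization of stable sorting functions, in which no order is supplied.

## 8 Conclusion

Tracking input order and output order in a program's context is enough to prove it a stable sort. The resulting condition is necessary as well as sufficient, and it is strictly weaker than the CS property. For the optimized mergesorts of [1], and for multiway merges that the CS property cannot describe, it replaces the abstract sort and both of its equations by a decidable check.
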